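\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Dv}{\mathcal D_v}
\newcommand{\DD}{\widehat{\mathcal D}}
\newcommand{\vg}{\widehat v}
\newcommand{\og}{\widehat\omega}
\newcommand{\hg}{\mathcal H_g}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\begin{document}
\title[Schatten classes of generalized Hilbert operators]{Schatten classes of generalized Hilbert operators: all exponents and all radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schatten class, generalized Hilbert operator, Dirichlet space, Stieltjes transform, Cauchy determinant}
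\subjclass[2020]{Primary 47B10; Secondary 30H20, 31C25, 47G10}

\begin{abstract}
We describe the symbols $g$ for which
$$\hg(f)(z)=\int_0^1f(t)g'(tz)\,dt$$
belongs to the Schatten class $S_p(\Dv,\mathcal D_w)$, for every $0<p\le\infty$ and every pair of radial weights for which the operator is defined. No doubling or Muckenhoupt condition is assumed, and the constants depend only on $p$. As a consequence, the criterion $g\in\B(2,p)$, obtained by Pel\'aez and Seco for $p\ge1$, extends to all $p>0$, and it is valid if and only if the weight satisfies their two Muckenhoupt type conditions. On the classical Dirichlet space the criterion is different, and it has a transition at $p=1$. These results follow from two-sided estimates for the singular values of the Stieltjes transform between two arbitrary $L^2$ spaces on the half-line.
\end{abstract}
\maketitle

\section{Introduction and main results}

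We write $H(\D)$ for the space of analytic functions $f(z)=\sum\widehat f(n)z^n$ in the unit disc $\D$, and $dA$ for normalized area measure. By a radial weight we mean an integrable function $v:\D\to(0,\infty)$ that depends only on $|z|$. The associated Dirichlet space $\Dv$ and Bergman space $A^2_v$ have the norms
$$
\|f\|_{\Dv}^2=|f(0)|^2+\int_\D|f'|^2v\,dA,\qquad \|f\|^2_{A^2_v}=\int_\D|f|^2v\,dA .
$$
Put $\vg(r)=\int_r^1v(s)\,ds$ and $v_x=\int_0^1s^xv(s)\,ds$. We write $v\in\DD$ if $\vg(r)/\vg(\frac{1+r}2)$ is bounded, and $\mathcal D_\alpha$ for the space $\Dv$ with $v(z)=(1-|z|)^\alpha$, $\alpha>-1$.

All these spaces are weighted Hardy spaces $H^2(\beta)$, that is, their norm has the form $\|f\|^2=\sum\beta_n|\widehat f(n)|^2$ with $\beta_n>0$ and $\liminf\beta_n^{1/n}\ge1$. For $\Dv$ we have $\beta_0=1$ and $\beta_n=2n^2v_{2n-1}$, and for $A^2_v$ we have $\beta_n=2v_{2n+1}$.

The generalized Hilbert operator with symbol $g\in H(\D)$, $g'(z)=\sum b_mz^m$, is
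\begin{equation}\label{eq:hg}
\hg(f)(z)=\int_0^1f(t)g'(tz)\,dt=\sum_{m=0}^\infty b_m\left(\sum_{n=0}^\infty\frac{\widehat f(n)}{n+m+1}\right)z^m .
\end{equation}
By the Cauchy--Schwarz inequality, both expressions converge absolutely for every $f\in H^2(\beta)$ if
\begin{equation}\label{eq:def}
\sum_{n=0}^\infty\frac1{(n+1)^2\beta_n}<\infty .
\end{equation}
If \eqref{eq:def} fails, then $\int_0^1f(t)\,dt=\infty$ for some $f\in H^2(\beta)$ with non-negative coefficients. Thus \eqref{eq:def} says only that the operators are defined. For $\mathcal D_\alpha$ it means $\alpha<2$.

For a bounded operator $T$ between Hilbert spaces, let
$$s_n(T)=\inf\{\|T|_X\|:\operatorname{codim}X<n\},\qquad n\ge1.$$
The class $S_p$, $0<p\le\infty$, is defined by $\|T\|_{S_p}=\|\{s_n(T)\}\|_{\ell^p}<\infty$. In particular, $S_\infty$ consists of all bounded operators. We set $\|T\|_{S_p}=\infty$ if $T\notin S_p$.

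Galanopoulos, Girela, Pel\'aez and Siskakis \cite{GGPS} introduced $\hg$ and found when it is bounded, compact or Hilbert--Schmidt on $\mathcal D_\alpha$, $0<\alpha<2$. Bergman spaces with regular weights were treated by Pel\'aez and R\"atty\"a \cite{PR}. Recent work \cite{GG,GT,NPW} concerns boundedness and compactness, mainly between Hardy spaces. The strongest result on Schatten classes that we know of involves the spaces $\B(2,p)$, defined by
$$
\|g\|^p_{\B(2,p)}=|g(0)|^p+\int_0^1M_2^p(r,g')(1-r)^{\frac p2-1}\,dr<\infty,
$$
where $M_2(r,\cdot)$ is the quadratic mean on $|z|=r$. For $p=\infty$ the norm is $|g(0)|+\sup_r(1-r)^{1/2}M_2(r,g')$.

\begin{lettertheorem}[Pel\'aez and Seco \cite{PS}]\label{th:PS}
Let $1\le p\le\infty$, and suppose that $v\in\DD$ satisfies
\begin{equation}\label{eq:M1}
\sup_{0<r<1}\int_r^1\frac{\vg(s)}{(1-s)^2}\,ds\int_0^r\frac{ds}{\vg(s)}<\infty
\end{equation}
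and
\begin{equation}\label{eq:M2}
\sup_{0<r<1}\int_0^r\frac{\vg(s)}{(1-s)^4}\,ds\int_r^1\frac{(1-s)^2}{\vg(s)}\,ds<\infty .
\end{equation}
Then $\|\hg\|_{S_p(\Dv)}\asymp\|g-g(0)\|_{\B(2,p)}$ for $g\in H(\D)$.
\end{lettertheorem}

For $0<p<1$ they also proved that $g\in\B(2,p)$ is sufficient. Our purpose is to obtain a characterization for the whole range of $p$, with no hypothesis on the weight, and with a target space $H^2(\gamma)$ that may differ from the domain $H^2(\beta)$.

For $k\ge0$ let $\Delta(k)=\{n\ge0:2^k\le2n+1<2^{k+1}\}$, and put
$$
\nu_k=\sum_{n\in\Delta(k)}\frac1{\beta_n},\qquad\mu_k=\sum_{n\in\Delta(k)}\gamma_n|b_n|^2 .
$$
The domain space determines two monotone sequences of points,
\begin{equation}\label{eq:AB}
A_k=\sum_{j\le k}\nu_j,\qquad B_k=\sum_{j\ge k}4^{-j}\nu_j .
\end{equation}
Let $\I$ be the family of dyadic intervals $[l2^m,(l+1)2^m)$ with $m\in\Z$ and $l\ge1$; note that $l=0$ is excluded. Define
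\begin{equation}\label{eq:sigma}
\sigma^-(I)=\Big(|I|\sum_{k:\,A_k\in I}4^{-k}\mu_k\Big)^{1/2},\qquad
\sigma^+(I)=\Big(|I|\sum_{k:\,B_k\in I}\mu_k\Big)^{1/2},\qquad I\in\I,
\end{equation}
and let $\sigma$ be the family of all these numbers, indexed by $\I\times\{-,+\}$. Our main result is as follows.

\begin{theorem}\label{th:main}
Let $g\in H(\D)$ and $0<p\le\infty$. Let $H^2(\beta)$ and $H^2(\gamma)$ be weighted Hardy spaces, where $\beta$ satisfies \eqref{eq:def}. The following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\hg\in S_p(H^2(\beta),H^2(\gamma))$;
\item[\rm(ii)] $\sigma\in\ell^p$.
\end{enumerate}
Moreover, $\|\hg\|_{S_p}\asymp\|\sigma\|_{\ell^p}$ with constants that depend only on $p$, and $\hg$ is compact if and only if $\sigma\in c_0$. If $p>1$, it is enough to use the intervals $[2^m,2^{m+1})$, $m\in\Z$, in {\rm(ii)}.
\end{theorem}

Theorem~\ref{th:main} allows us to complete Theorem~\ref{th:PS} in the range $0<p<1$, and to find exactly for which weights it is true.

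\begin{theorem}\label{th:B2p}
Let $0<p\le\infty$, and let $v$ be a radial weight such that $\Dv$ satisfies \eqref{eq:def}. Then
$$\|g-g(0)\|_{\B(2,p)}\lesssim\|\hg\|_{S_p(\Dv)},\qquad g\in H(\D).$$
Moreover, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\|\hg\|_{S_p(\Dv)}\asymp\|g-g(0)\|_{\B(2,p)}$ for $g\in H(\D)$;
\item[\rm(ii)] $\hg$ is bounded on $\Dv$ for every $g\in\B(2,p)$;
\item[\rm(iii)] $v$ satisfies \eqref{eq:M1} and \eqref{eq:M2}.
\end{enumerate}
\end{theorem}

We shall see that \eqref{eq:M2} by itself implies both $v\in\DD$ and \eqref{eq:def}. The same arguments apply to Bergman spaces.

\begin{corollary}\label{co:bergman}
Theorem~\ref{th:B2p} remains true if $\Dv$ is replaced by $A^2_\omega$, where $\omega$ is a radial weight, and {\rm(iii)} is replaced by
\begin{equation}\label{eq:M}
\sup_{0<r<1}\int_0^r\frac{\og(s)}{(1-s)^2}\,ds\int_r^1\frac{ds}{\og(s)}<\infty .
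\end{equation}
\end{corollary}

The standard weights satisfy \eqref{eq:M1} and \eqref{eq:M2} exactly when $0<\alpha<2$. The next result covers the remaining ones, including that of the classical Dirichlet space. We write
$$a_k=\Big(2^{-k}\sum_{n\in\Delta(k)}|b_n|^2\Big)^{1/2},\qquad k\ge0 .$$

\begin{corollary}\label{co:dirichlet}
Let $g\in H(\D)$ and $0<p<\infty$.
\begin{enumerate}
\item[\rm(i)] If $-1<\alpha<0$, then $\hg\in S_p(\mathcal D_\alpha)$ if and only if $g\in\mathcal D_\alpha$.
\item[\rm(ii)] On the Dirichlet space,
$$
\|\hg\|^p_{S_p(\mathcal D_0)}\asymp\sum_{m=0}^\infty\sum_{l=1}^\infty\Big(2^m\sum_{l2^m\le k+1<(l+1)2^m}a_k^2\Big)^{p/2}.
$$
\item[\rm(iii)] If $\{a_k\}$ is non-increasing, then
$$
\|\hg\|^p_{S_p(\mathcal D_0)}\asymp
\begin{cases}
\sum_k a_k^p,&0<p<1,\\
\sum_k a_k\log(k+2),&p=1,\\
\sum_k(k+1)^{p-1}a_k^p,&1<p<\infty.
\end{cases}
$$
\end{enumerate}
\end{corollary}

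The choice $a_k=(k+1)^{-1}\log^{-2}(k+2)$ in (iii) shows that the last assertion of Theorem~\ref{th:main} fails for $p=1$.

Our approach is to regard $\hg$ as a Stieltjes transform. Let $\mu$ and $\nu$ be positive Borel measures on $(0,\infty)$ such that
\begin{equation}\label{eq:measures}
\mu\text{ is finite on compact sets}\qquad\text{and}\qquad\int_0^\infty\frac{d\nu(y)}{(1+y)^2}<\infty,
\end{equation}
and let
$$Sf(x)=\int_0^\infty\frac{f(y)}{x+y}\,d\nu(y),\qquad f\in L^2(\nu).$$
Fix a partition of $(0,\infty)$ into intervals $Q_k$, $k\in\Z$, with endpoints $2^k$ and $2^{k+1}$. Put $\mu_k=\mu(Q_k)$ and $\nu_k=\nu(Q_k)$, and define $\sigma$ by \eqref{eq:AB} and \eqref{eq:sigma}, now with indices in $\Z$. Let $N(t)$ be the number of terms of $\sigma$ that exceed $t$.

\begin{theorem}\label{th:stieltjes}
Assume \eqref{eq:measures}. Then $S:L^2(\nu)\to L^2(\mu)$ is bounded if and only if $\sigma$ is bounded. In that case,
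\begin{equation}\label{eq:sandwich}
\frac1{96}\,\#\{n:s_n(S)>28t\}\le N(t)\le C\sum_{n=1}^\infty\log^+\frac{Cs_n(S)}t,\qquad t>0,
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

The sum on the right cannot be replaced by a counting function. Indeed, if $\mu=\nu=\delta_1$, then $S$ has rank one, while $N(t)\asymp\log\frac1t$ as $t\to0$.

The kernel of $S$ is comparable to the sum of two Hardy kernels, so the boundedness of $S$ is a classical matter \cite{And,Muc}. Schatten classes of weighted Hardy operators are described for $p>1$ in \cite{EEH} and, in the discrete case, in \cite{BDS}. For $p\le1$ there are criteria of a different form for strings and canonical systems, due to Kac \cite{Kac} and to Langer, Reiffenstein and Woracek \cite{LRW}. These results do not transfer directly to $S$: pointwise comparison of kernels does not control singular values, and triangular truncation is unbounded on $S_p$ for $p\le1$.

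We prove the first inequality in \eqref{eq:sandwich} by a finite rank approximation adapted to $\sigma$, and the second by means of Cauchy's determinant. The use of partitions governed by the product of length and mass goes back to Birman and Solomyak \cite{BS}; see also \cite{KN}. Low rank approximation of the Cauchy kernel on separated sets is a standard tool in numerical analysis; see \cite{BT}.

The notation $a\lesssim b$ means that $a\le Cb$ with a constant independent of the symbol and of the running indices, and $a\asymp b$ means $a\lesssim b\lesssim a$. In Section~\ref{se:stieltjes} all constants are absolute.

\section{The Stieltjes transform between two $L^2$ spaces}\label{se:stieltjes}

Given a finitely supported sequence $d=\{d_q\}_{q\in\Z}$ of non-negative integers, we write $|d|=\sum_qd_q$. We denote by $d[j,k]=d[k,j]$ the sum of $d_q$ over the integers $q$ between $j$ and $k$, both included.

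\subsection{Hardy type inequalities}
We use the following discrete form of Muckenhoupt's theorem \cite{Muc}.

\begin{lettertheorem}\label{th:muck}
If $u_j,r_k\ge0$, then the $\ell^2$ operator norm of the triangular matrix $(\sqrt{r_ku_j})_{j_0\le j\le k\le k_0}$ is at most
$$2\max_{j_0\le q\le k_0}\Big(\sum_{j=j_0}^qu_j\sum_{k=q}^{k_0}r_k\Big)^{1/2}.$$
\end{lettertheorem}

\begin{lemma}\label{le:hardy}
Let $u_k,r_k\ge0$, $k\in\Z$, with $U_k=\sum_{j\le k}u_j<\infty$, and let $\rho=\sum_kr_k\delta_{U_k}$. Let $t>0$, and suppose that $\mathcal T=\{I\in\I:|I|\rho(I)>t^2\}$ is finite. Then there is a sequence $d$ with $|d|\le\#\mathcal T$ such that the triangular matrix
$$G=\big(4^{-d[j,k]}\sqrt{r_ku_j}\big)_{j\le k}$$
has norm at most $14t$ on $\ell^2(\Z)$.
\end{lemma}

\begin{proof}
Let $d_q$ be the number of intervals in $\mathcal T$ whose left endpoint lies in $(U_{q-1},U_q]$. We first show that
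\begin{equation}\label{eq:local}
\big\|(\sqrt{r_ku_j})_{j_0\le j\le k\le k_0}\big\|\le7\cdot2^nt,\qquad n=d[j_0,k_0].
\end{equation}
Put $a=U_{j_0-1}$, $b=U_{k_0}$ and $\rho_0=\sum_{k=j_0}^{k_0}r_k\delta_{U_k}$. This measure is supported in $[a,b]$, and exactly $n$ members of $\mathcal T$ have their left endpoint in $(a,b]$.

Every dyadic interval $I$ with left endpoint larger than $a$ satisfies
\begin{equation}\label{eq:dyadic}
|I|\rho_0(I)\le4^nt^2 .
\end{equation}
Otherwise, passing $n$ times to a half of largest $\rho_0$-measure, we would get $n+1$ distinct intervals $I'\subset I$ with $|I'|\rho_0(I')>t^2$. All of them would belong to $\mathcal T$ and have their left endpoint in $(a,b]$.

Now let $j_0\le q\le k_0$ with $h=U_q-a>0$, and let $\ell$ be the power of two with $\ell<h\le2\ell$. For $i\ge0$, the interval $[a+2^ih,a+2^{i+1}h)$ meets at most three dyadic intervals of length $2^i\ell$, and their left endpoints exceed $a$. By \eqref{eq:dyadic},
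$$
\sum_{j=j_0}^qu_j\sum_{k=q}^{k_0}r_k\le h\,\rho_0([a+h,\infty))\le3h\sum_{i\ge0}\frac{4^nt^2}{2^i\ell}\le12\cdot4^nt^2 .
$$
Theorem~\ref{th:muck} gives \eqref{eq:local}.

Let $e(k)=\sum_{q\le k}d_q$, so that $d[j,k]=e(k)-e(j-1)$ for $j\le k$. Restrict $G$ to any finite interval of indices and write $G=\sum_{n\ge0}4^{-n}G_n$, where $G_n$ has the entries $\sqrt{r_ku_j}$ with $j\le k$ and $d[j,k]=n$, and zeros elsewhere. Grouping these entries by the value of $e(j-1)$ splits $G_n$ into blocks with disjoint sets of rows and disjoint sets of columns. If $j_0$ is the first column and $k_0$ the last row of a block, then $d[j_0,k_0]=n$, and the block is dominated entrywise by the matrix in \eqref{eq:local}. Hence $\|G_n\|\le7\cdot2^nt$, and $\|G\|\le14t$.
\end{proof}

\subsection{Finite rank approximation}
We say that a kernel has rank at most $n$ if it is a sum of $n$ products $\varphi(x)\psi(y)$ with $\psi\in L^2(\nu)$. The next lemma produces the damping factor of Lemma~\ref{le:hardy}.

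\begin{lemma}\label{le:rank}
For each sequence $d$ there is a kernel $R$ of rank at most $96|d|$ such that
\begin{equation}\label{eq:approx}
\left|\frac1{x+y}-R(x,y)\right|\le\frac{4^{-d[j,k]}}{x+y},\qquad x\in Q_k,\ y\in Q_j,\quad j,k\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
For $m\ge0$ let $Z_m=\{q:6d_q>m\}$, so that $\sum_m\#Z_m=6|d|$. For $q\in Z_m$ let $q'$ be the preceding element of $Z_m$, or $-\infty$ if there is none. Define
$$
R_1(x,y)=\sum_{m\ge0}\sum_{q\in Z_m}\frac{(-y)^m}{x^{m+1}}\chi_{\{q'<j\le q\}}\chi_{\{k\ge q\}},\qquad x\in Q_k,\ y\in Q_j .
$$
By \eqref{eq:measures}, the kernel $R_0(x,y)=R_1(x,y)+R_1(y,x)$ has rank at most $12|d|$.

We have $R_1(x,y)=0$ if $j>k$. If $j\le k$, the term of order $m$ is present exactly when $Z_m$ meets $[j,k]$, that is, when $m<M=6\max_{j\le q\le k}d_q$. Thus
$$\frac1{x+y}-R_1(x,y)=\frac{(-y/x)^M}{x+y}.$$
If $k\ge j+2$, then $y/x\le2^{-(k-j-1)}$ and
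$$(k-j-1)M\ge\tfrac13(k-j+1)M\ge2d[j,k].$$
By symmetry, $R_0$ satisfies \eqref{eq:approx} whenever $|j-k|\ge2$.

On each rectangle $Q_k\times Q_j$ with $|j-k|\le1$ we replace $R_0$ by
$$
P(x,y)=\sum_{0\le m<2(d_j+d_k)}\frac{(2L-x-y)^m}{(2L)^{m+1}},\qquad L=2^j+2^k .
$$
Since $L\le x+y\le2L$ on the rectangle,
$$
0\le\frac1{x+y}-P(x,y)=\frac1{x+y}\Big(1-\frac{x+y}{2L}\Big)^{2(d_j+d_k)}\le\frac{4^{-d[j,k]}}{x+y}.
$$
The restrictions of $R_0$ and $P$ to the rectangle have ranks at most $12(d_j+d_k)$ and $2(d_j+d_k)$, respectively. As $\sum_{|j-k|\le1}(d_j+d_k)=6|d|$, the resulting kernel $R$ has rank at most $12|d|+84|d|$.
\end{proof}

\begin{proposition}\label{pr:upper}
If $N(t)<\infty$, there is a closed subspace $X\subset L^2(\nu)$ of codimension at most $96N(t)$ on which $\|Sf\|_{L^2(\mu)}\le28t\|f\|_{L^2(\nu)}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{le:hardy} twice: first with $u_k=\nu_k$ and $r_k=4^{-k}\mu_k$, so that $U_k=A_k$, and then with $u_k=4^k\nu_{-k}$ and $r_k=\mu_{-k}$, so that $U_k=B_{-k}$. If $d'$ and $d''$ are the resulting sequences, put $d_q=d'_q+d''_{-q}$. Then $|d|\le N(t)$, and the matrix
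$$\Gamma=\big(2^{-\max(j,k)}4^{-d[j,k]}\sqrt{\mu_k\nu_j}\big)_{j,k\in\Z}$$
has norm at most $28t$.

Let $R$ be the kernel of Lemma~\ref{le:rank}, and let $X$ be the orthogonal complement of the functions $\psi$ that appear in it. For $f\in X$ we may subtract $R$ from the kernel of $S$, and therefore
$$
\|\chi_{Q_k}Sf\|_{L^2(\mu)}\le\sum_j\Gamma_{kj}\|\chi_{Q_j}f\|_{L^2(\nu)},\qquad k\in\Z .
$$
The assertion follows.
\end{proof}

\subsection{Counting dyadic intervals}
Let $t>0$, and let $\rho\ne0$ be a finite, finitely supported positive measure on $(0,\infty)$. There are points $0=\xi_0<\xi_1<\dots<\xi_K$ and positive measures $\rho_i$ such that, with $W_i=[\xi_{i-1},\xi_i]$ and $\ell_i=|W_i|$,
\begin{equation}\label{eq:partition}
\rho=\rho_1+\dots+\rho_K,\qquad\operatorname{supp}\rho_i\subset W_i,\qquad\ell_i\,\rho_i(W_i)=t^2 .
\end{equation}
Indeed, suppose that the remainder $\rho'=\rho-\sum_{q<i}\rho_q$ is non-zero and supported in $[\xi_{i-1},\infty)$. Let $\xi_i$ be the least $\xi$ with $(\xi-\xi_{i-1})\rho'([\xi_{i-1},\xi])\ge t^2$. Let $\rho_i$ be the restriction of $\rho'$ to $[\xi_{i-1},\xi_i)$, plus the part of the atom at $\xi_i$ needed for equality. The process stops, because $\ell_i\ge t^2/\rho((0,\infty))$.

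\begin{lemma}\label{le:count}
Let $\Omega=\{i:2\le i\le K,\ \ell_i\le2\ell_{i-1}\}$. Then
$$
\#\{I\in\I:|I|\rho(I)>25t^2\}\le5\sum_{i\in\Omega}\log_2\frac{4\ell_{i-1}}{\ell_i}.
$$
\end{lemma}

\begin{proof}
Fix $m\in\Z$, and call $i$ \emph{short} if $\ell_i<2^{m-2}$. Suppose that $I\in\I$ has length $2^m$ and meets no $W_i$ with $i$ short. Then it meets at most five of the $W_i$, and \eqref{eq:partition} gives $|I|\rho(I)\le20t^2$. So it suffices to count the intervals that meet some $W_i$ with $i$ short.

Let $\{i_0,\dots,i_1\}$ be a maximal run of consecutive short indices, and put
$$
L=\sum_{i=i_0}^{i_1}\ell_i,\qquad\Sigma=\sum_{i\in\Omega,\ i_0<i\le i_1}\ell_{i-1}.
$$
For $i\ge2$ outside $\Omega$ we have $\ell_{i-1}<\ell_i/2$. Hence $L\le\ell_{i_1}+\Sigma+L/2$, and so
\begin{equation}\label{eq:run}
L\le2^{m-1}+2\Sigma .
\end{equation}
Let $n$ be the number of intervals in $\I$ of length $2^m$ that meet $W_{i_0}\cup\dots\cup W_{i_1}$.

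If $i_0\ge2$, then $n\le2+2^{-m}L\le3+2^{1-m}\Sigma$. In this case $\ell_{i_0}<2^{m-2}\le\ell_{i_0-1}$, and in particular $i_0\in\Omega$.

If $i_0=1$, the union is $[0,L]$. Since $[0,2^m)\notin\I$, we have $n\le2^{-m}L$. If $n\ne0$, then $2^{m-1}\le L/2$, and \eqref{eq:run} gives $L\le4\Sigma$. Thus $n\le2^{2-m}\Sigma$.

Now sum over all runs and all $m$. The total contribution of an index $i\in\Omega$ is at most
$$
3\,\#\{m:\ell_i<2^{m-2}\le\ell_{i-1}\}+\sum_{m:\,2^{m-2}>\ell_{i-1}}2^{2-m}\ell_{i-1}
\le5+3\log_2^+\frac{\ell_{i-1}}{\ell_i}.
$$
Since $\ell_{i-1}/\ell_i\ge\frac12$, this does not exceed $5\log_2(4\ell_{i-1}/\ell_i)$.
\end{proof}

\subsection{Cauchy determinants}
Put $c_0=\prod_{q\ge1}\big(\frac{1-2^{-q}}{1+2^{-q}}\big)^2>0$.

\begin{lemma}\label{le:cauchy}
Assume that $S$ is bounded. Let $E_i,F_i\subset\Z$, $1\le i\le n$, be sets with $\max E_i\le\min F_i$, for which
$$e_i=\sum_{j\in E_i}\nu_j\qquad\text{and}\qquad f_i=\sum_{k\in F_i}4^{-k}\mu_k$$
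are positive and finite. Suppose that $\max F_i+2\le\min E_{i+1}$ for $i<n$. Then
$$s_1(S)\cdots s_n(S)\ge\prod_{i=1}^n\frac{c_0}4\sqrt{e_if_i}.$$
\end{lemma}

\begin{proof}
The non-negative functions
$$\phi_i=e_i^{-1/2}\sum_{j\in E_i}\chi_{Q_j},\qquad\psi_i=f_i^{-1/2}\sum_{k\in F_i}2^{-k}\chi_{Q_k}$$
form orthonormal systems in $L^2(\nu)$ and $L^2(\mu)$, respectively. The singular values of the compression $(\langle S\phi_j,\psi_i\rangle)$ are at most those of $S$. By multilinearity of the determinant,
\begin{equation}\label{eq:det}
\begin{split}
s_1(S)\cdots s_n(S)&\ge\det\big(\langle S\phi_j,\psi_i\rangle\big)\\
&=\int\det\Big(\frac1{x_i+y_j}\Big)\prod_{i=1}^n\psi_i(x_i)\phi_i(y_i)\,d\mu(x_i)\,d\nu(y_i).
\end{split}
\end{equation}
Where the product is non-zero, the separation of the sets gives
$$\max(x_i,y_i)\le2^{-(j-i)}\min(x_j,y_j),\qquad i<j.$$
Hence Cauchy's formula yields
$$
\det\Big(\frac1{x_i+y_j}\Big)=\prod_{i}\frac1{x_i+y_i}\prod_{i<j}\frac{(x_j-x_i)(y_j-y_i)}{(x_j+y_i)(y_j+x_i)}\ge\prod_i\frac{c_0}{x_i+y_i}.
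$$
If $x_i\in Q_k$ with $k\in F_i$, then $x_i+y_i\le2^{k+2}$. Therefore
$$\iint\frac{\psi_i(x)\phi_i(y)}{x+y}\,d\mu(x)\,d\nu(y)\ge\frac14\sqrt{e_if_i},$$
and the lemma follows from \eqref{eq:det}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stieltjes}}
If $\sigma$ is bounded, Proposition~\ref{pr:upper} with $t>\sup\sigma$ shows that $S$ is bounded. The same proposition gives the first inequality in \eqref{eq:sandwich}.

Assume now that $S$ is bounded. We claim that
\begin{equation}\label{eq:lower}
\#\{I\in\I:\sigma^-(I)>5t\}\le40\sum_{q=1}^\infty\log_2^+\frac{8s_q(S)}{c_0t},\qquad t>0.
\end{equation}
Restricting $\mu$ does not increase the numbers $s_q(S)$. So, by monotone convergence, we may assume that only finitely many $\mu_k$ are non-zero. Let
$$\rho=\sum_{k:\,A_k>0}4^{-k}\mu_k\delta_{A_k},$$
so that $\sigma^-(I)^2=|I|\rho(I)$. We may assume that $\rho\ne0$. Take the decomposition \eqref{eq:partition}, and for $2\le i\le K$ put
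$$
F_i=\{k:A_k\in W_i,\ \mu_k>0\},\qquad E_i=\{j\le\min F_i:A_j>\xi_{i-2}\}.
$$
In the notation of Lemma~\ref{le:cauchy},
$$f_i=\rho(W_i)\ge t^2/\ell_i,\qquad e_i\ge A_{\min F_i}-\xi_{i-2}\ge\ell_{i-1}.$$
Moreover, $A_j\in(\xi_{i-2},\xi_i]$ for $j\in E_i\cup F_i$. Since $\{A_k\}$ is non-decreasing, for $i'\ge i+4$ any element of $F_{i+2}$ lies strictly between $F_i$ and $E_{i'}$.

Thus Lemma~\ref{le:cauchy} applies to the part $\Omega'$ of $\Omega$ in any one residue class modulo $4$. With $n=\#\Omega'$, it gives
$$
\prod_{i\in\Omega'}\Big(\frac{4\ell_{i-1}}{\ell_i}\Big)^{1/2}\le\prod_{q=1}^n\frac{8s_q(S)}{c_0t}.
$$
Taking logarithms, adding over the four classes and using Lemma~\ref{le:count}, we obtain \eqref{eq:lower}.

To deal with $\sigma^+$, let $\kappa=\sum_k2^{-k}\chi_{Q_k}$. Let $\mu'$ and $\nu'$ be the images of $\kappa^2\mu$ and $\kappa^2\nu$ under $x\mapsto2/x$, and let $Q'_{-k}$ be the image of $Q_k$. These data satisfy our standing assumptions, and $\mu'_{-k}=4^{-k}\mu_k$, $A'_{-k}=B_k$. Hence their family $\sigma^-$ is the original family $\sigma^+$. Since
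$$\frac1{2/x+2/y}=\frac{xy}{2(x+y)},$$
their Stieltjes transform $S'$ is unitarily equivalent to $\frac12MSM$, where $M$ denotes multiplication by $x\kappa(x)\in[1,2]$. So $s_q(S')\le2s_q(S)$, and \eqref{eq:lower} holds for $\sigma^+$ with $16$ in place of $8$.

This proves the second inequality in \eqref{eq:sandwich}. In particular, $N(t)=0$ for $t>C\|S\|$, so $\sigma$ is bounded.\hfill$\Box$

\section{Proof of Theorem~\ref{th:main}}

Take $Q_k=[2^k,2^{k+1})$ and
$$\nu=\sum_{n\ge0}\beta_n^{-1}\delta_{2n+1},\qquad\mu=\sum_{n\ge0}\gamma_n|b_n|^2\delta_{2n+1}.$$
Then \eqref{eq:measures} follows from \eqref{eq:def}, and the two definitions of $\sigma$ agree. The map $f\mapsto F$, where $F(2n+1)=\beta_n\widehat f(n)$, is unitary from $H^2(\beta)$ onto $L^2(\nu)$. By \eqref{eq:hg}, the $m$-th coefficient of $\hg(f)$ is $2b_m\,SF(2m+1)$. Hence
$$\|\hg(f)\|_{H^2(\gamma)}=2\|SF\|_{L^2(\mu)}.$$
So $\hg$ is bounded if and only if $S$ is, and then $s_n(\hg)=2s_n(S)$.

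The case $p=\infty$ and the assertion on compactness now follow from Theorem~\ref{th:stieltjes}. For $p<\infty$ we integrate \eqref{eq:sandwich} against $pt^{p-1}dt$. Since $\int_0^spt^{p-1}\log(s/t)\,dt=s^p/p$, we get
$$
\frac{\|S\|_{S_p}^p}{96\cdot28^p}\le\|\sigma\|_{\ell^p}^p\le\frac{C^{p+1}}p\|S\|_{S_p}^p .
$$

Finally, each $I\in\I$ lies in a unique interval $J=[2^m,2^{m+1})$, and $\sigma^\pm(I)\le\sigma^\pm(J)$. This proves the last assertion for $p=\infty$. By H\"older's inequality if $p\le2$, and by the inclusion $\ell^1\subset\ell^{p/2}$ if $2\le p<\infty$,
$$
\sum_{I\subset J,\ |I|=2^{-n}|J|}\sigma^\pm(I)^p\le2^{-n\min(p-1,\,p/2)}\sigma^\pm(J)^p .
$$
For $p>1$ this is summable in $n$, and the proof is complete.\hfill$\Box$

\section{Proof of Theorem~\ref{th:B2p} and of the corollaries}

In this section $\gamma=\beta$, and constants may depend on $p$ and $\beta$. We use the known equivalence
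\begin{equation}\label{eq:blocks}
\|g-g(0)\|_{\B(2,p)}\asymp\|\{a_k\}\|_{\ell^p},\qquad0<p\le\infty;
\end{equation}
see \cite[Theorem~1]{MP} and \cite{PS}.

We also use a simple observation. Suppose that each interval $[2^m,2^{m+1})$ contains a bounded number of terms of a positive sequence $\{x_k\}$. Then
\begin{equation}\label{eq:lacunary}
\Big\|\Big\{\Big(|I|\sum_{k:\,x_k\in I}r_k\Big)^{1/2}\Big\}_{I\in\I}\Big\|_{\ell^p}\lesssim\big\|\{\sqrt{x_kr_k}\}\big\|_{\ell^p},\qquad r_k\ge0 .
\end{equation}
Indeed, each inner sum has a bounded number of terms, and the intervals of $\I$ containing $x_k$ have distinct dyadic lengths, none larger than $x_k$.

\subsection{Necessity of the condition $g\in\B(2,p)$}

\begin{proposition}\label{pr:nec}
Assume \eqref{eq:def}, and suppose that $\beta_n\lesssim\beta_m$ whenever $m\in\Delta(k)$ and $n\in\Delta(k+1)$. Then $\|\{a_k\}\|_{\ell^p}\lesssim\|\hg\|_{S_p}$ for $0<p\le\infty$.
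\end{proposition}

\begin{proof}
Put $h_k=4^{-k-1}\nu_{k+1}$. Since $\#\Delta(k+1)=2^k$, the hypothesis gives $\beta_m\nu_{k+1}\gtrsim2^k$ for $m\in\Delta(k)$. Hence $h_k\mu_k\gtrsim a_k^2$.

Let $I_k$ be the dyadic interval containing $B_k$ with $h_k/2<|I_k|\le h_k$. Because $B_k-B_{k+2}\ge h_k$, we have $I_k\in\I$, and $B_j\notin I_k$ for $j\ge k+2$. So each interval occurs at most twice among the $I_k$. Since $\sigma^+(I_k)^2\ge h_k\mu_k/2\gtrsim a_k^2$, the result follows from Theorem~\ref{th:main}.
\end{proof}

The moments of a weight decrease, so the hypothesis $\beta_n\lesssim\beta_m$ holds for $\Dv$ and $A^2_\omega$ with any radial weight.

\subsection{Sufficiency of the condition $g\in\B(2,p)$}
Put
$$\Lambda_m=(m+1)\beta_m\sum_{n=0}^\infty\frac1{\beta_n(n+m+1)^2}.$$
Splitting the sum into the blocks $\Delta(j)$, we see that
\begin{equation}\label{eq:Lambda}
\Lambda_m\asymp2^k\beta_m(4^{-k}A_k+B_k),\qquad m\in\Delta(k).
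\end{equation}

\begin{proposition}\label{pr:suf}
Assume \eqref{eq:def}. If $\{\Lambda_m\}$ is bounded, then $\|\hg\|_{S_p}\lesssim\|\{a_k\}\|_{\ell^p}$ for $0<p\le\infty$. Otherwise, there is $g\in\bigcap_{p>0}\B(2,p)$ for which $\hg$ is unbounded on $H^2(\beta)$.
\end{proposition}

\begin{proof}
Suppose that $\{\Lambda_m\}$ is bounded. Dividing \eqref{eq:Lambda} by $\beta_m$ and summing over $\Delta(k)$ gives
\begin{equation}\label{eq:regular}
A_k\lesssim\nu_k,\qquad B_k\lesssim4^{-k}\nu_k .
\end{equation}
Consequently, there is $\theta<1$ such that
\begin{equation}\label{eq:geometric}
A_k\le\theta A_{k+1},\qquad B_{k+1}\le\theta B_k ,
\end{equation}
and \eqref{eq:lacunary} applies to both sequences. Multiplying \eqref{eq:Lambda} by $2^{-k}|b_m|^2$ and summing over $\Delta(k)$ gives $(4^{-k}A_k+B_k)\mu_k\lesssim a_k^2$. Therefore $\|\sigma\|_{\ell^p}\lesssim\|\{a_k\}\|_{\ell^p}$, and Theorem~\ref{th:main} applies.

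If $\{\Lambda_m\}$ is unbounded, choose $m_i$ in distinct blocks with $\Lambda_{m_i}\ge16^i$, and let $g'(z)=\sum_i2^{-i}\sqrt{m_i+1}\,z^{m_i}$. By \eqref{eq:blocks}, $g\in\B(2,p)$ for all $p$. Looking only at the coefficient of index $m_i$ in \eqref{eq:hg}, we get
$$\|\hg\|^2\ge\frac{|b_{m_i}|^2\Lambda_{m_i}}{m_i+1}\ge4^i$$
for every $i$.
\end{proof}

\subsection{Some results on weights}
We recall two facts from \cite{Pel}. A radial weight $v$ belongs to $\DD$ if and only if $v_n\lesssim v_{2n}$ for integers $n\ge1$. In that case, $v_x\asymp\vg(1-\frac1x)$ for $x\ge1$.

\begin{lemma}\label{le:weights}
Let $v$ and $\omega$ be radial weights.
\begin{enumerate}
\item[\rm(i)] For $\Dv$, the sequence $\{\Lambda_m\}$ is bounded if and only if \eqref{eq:M1} and \eqref{eq:M2} hold.
\item[\rm(ii)] For $A^2_\omega$, it is bounded if and only if \eqref{eq:M} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
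(i) We first check that both sides imply $v\in\DD$. The terms with $4m\le n\le8m$ give $\Lambda_m\gtrsim v_{2m-1}/v_{8m-1}$ for $m\ge1$. So, if $\{\Lambda_m\}$ is bounded, the choice $m=\lceil n/2\rceil$ yields $v_n\lesssim v_{2n}$. On the other hand, for $r\ge\frac12$,
$$
\int_0^r\frac{\vg(s)}{(1-s)^4}\,ds\gtrsim\frac{\vg(r)}{(1-r)^3},\qquad
\int_r^1\frac{(1-s)^2}{\vg(s)}\,ds\gtrsim\frac{(1-r)^3}{\vg(\frac{1+r}2)},
$$
so \eqref{eq:M2} implies $v\in\DD$.

Assume then that $v\in\DD$, and let $\tau_k=1-2^{-k}$. For $m\in\Delta(k)$ we have $\beta_m\asymp4^k\vg(\tau_k)\asymp2^k/\nu_k$. By \eqref{eq:Lambda}, $\{\Lambda_m\}$ is bounded if and only if \eqref{eq:regular} holds. The integrals of
$$\frac{\vg(s)}{(1-s)^2},\qquad\frac1{\vg(s)},\qquad\frac{\vg(s)}{(1-s)^4},\qquad\frac{(1-s)^2}{\vg(s)}$$
over either half of $[\tau_j,\tau_{j+1}]$ are comparable to $1/\nu_j$, $\nu_j$, $4^j/\nu_j$ and $4^{-j}\nu_j$, respectively. Hence \eqref{eq:M1} and \eqref{eq:M2} are equivalent, respectively, to
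\begin{equation}\label{eq:discreteM}
\sup_kA_k\sum_{j\ge k}\frac1{\nu_j}<\infty\qquad\text{and}\qquad\sup_kB_k\sum_{j=0}^k\frac{4^j}{\nu_j}<\infty .
\end{equation}
In particular, \eqref{eq:M2} implies $B_0<\infty$, which is \eqref{eq:def}.

The terms with $j=k$ show that \eqref{eq:discreteM} implies \eqref{eq:regular}. Conversely, \eqref{eq:regular} gives $1/\nu_j\lesssim1/A_j$ and $4^j/\nu_j\lesssim1/B_j$, and then \eqref{eq:discreteM} follows from \eqref{eq:geometric}.

(ii) The terms with $2m+2\le n\le4m+4$ give $\Lambda_m\gtrsim\omega_{2m+1}/\omega_{4m+5}$. For $r\ge\frac12$, the product in \eqref{eq:M} is $\gtrsim\og(r)/\og(\frac{1+r}2)$. So again we may assume that $\omega\in\DD$. Then $\beta_m\asymp\og(\tau_k)\asymp2^k/\nu_k$ on $\Delta(k)$, and the boundedness of $\{\Lambda_m\}$ is equivalent to \eqref{eq:regular}.

The inequality $A_k\lesssim\nu_k$ is now automatic, because $\og$ decreases. The integrals of $\og(s)(1-s)^{-2}$ and $1/\og(s)$ over either half of $[\tau_j,\tau_{j+1}]$ are comparable to $4^j/\nu_j$ and $4^{-j}\nu_j$. Thus \eqref{eq:M} is the second condition in \eqref{eq:discreteM}, which is equivalent to $B_k\lesssim4^{-k}\nu_k$ as before.
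\end{proof}

Theorem~\ref{th:B2p} and Corollary~\ref{co:bergman} now follow from \eqref{eq:blocks}, Propositions~\ref{pr:nec} and~\ref{pr:suf}, and Lemma~\ref{le:weights}.

\subsection{Proof of Corollary~\ref{co:dirichlet}}
We give $\mathcal D_\alpha$ the equivalent norm with $\beta_n=2^{-\alpha k}\#\Delta(k)$ for $n\in\Delta(k)$. Then
$$\nu_k=2^{\alpha k},\qquad B_k\asymp2^{(\alpha-2)k},\qquad\mu_k\asymp2^{(2-\alpha)k}a_k^2 .$$
By \eqref{eq:lacunary}, $\|\sigma^+\|_{\ell^p}\lesssim\|\{a_k\}\|_{\ell^p}$.

(i) The condition is necessary because $\hg(1)(z)=(g(z)-g(0))/z$. Conversely, let
$$E=\sum_k2^{-\alpha k}a_k^2\asymp\|g-g(0)\|^2_{\mathcal D_\alpha}$$
be finite. Then $a_k^2\le2^{\alpha k}E$, so $\sigma^+\in\ell^p$. The points $A_k$ increase to a finite limit $A_\infty$, with $A_\infty-A_k\asymp2^{\alpha k}$. Hence only $O(|m|+1)$ intervals $I\in\I$ of length $2^{-m}$ contain one of them, and none does if $2^{-m}>A_\infty$. Each such interval satisfies $\sigma^-(I)^2\lesssim2^{-m}E$. So $\sigma^-\in\ell^p$, and Theorem~\ref{th:main} applies.

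(ii) Here $A_k=k+1$, so $\sigma^-(I)^2\asymp|I|\sum_{k+1\in I}a_k^2$. The intervals with $|I|\ge1$ give the stated sum, whose part with $m=0$ equals $\sum a_k^p$. The intervals with $|I|<1$ and the family $\sigma^+$ contribute at most a constant times $\sum a_k^p$.

(iii) Let $T_m$ be the sum over $l$ in (ii). Then $T_0=\sum a_k^p$. For $m\ge1$, monotonicity gives
$$
2^{m(p-1)}\sum_{k+1\ge2^{m+1}}a_k^p\le T_m\le2\cdot2^{m(p-1)}\sum_{k+1>2^{m-1}}a_k^p .
$$
Therefore
$$\sum_{m\ge0}T_m\asymp\sum_{k\ge0}a_k^p\sum_{1\le2^m\le k+1}2^{m(p-1)}.$$
The inner sum is comparable to $1$, $\log(k+2)$ or $(k+1)^{p-1}$ according as $p<1$, $p=1$ or $p>1$.\hfill$\Box$

\end{document}
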